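\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\iw}[1]{\Lambda(#1)}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
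\begin{document}

\title[A short construction of $p$-adic zeta functions]{A short construction
of the $p$-adic zeta functions for $p$-extensions with exponent $p$
by class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hara's theorem, the non-commutative Iwasawa main
conjecture for totally real extensions with Galois group $G^f\times\Z_p$,
where $G^f$ is a finite group with exponent $p$. We deduce it from the abelian
main conjecture without proving any congruence among zeta functions. Class
field theory provides an auxiliary extension in which certain conjugation
actions are free. Two orbit counts, together with the theorem of Oliver and
Taylor for finite groups, then finish the proof. After inverting $p$, the same
argument works without the hypothesis $\mu=0$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

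Non-commutative Iwasawa theory for a totally real field asks for an element of
a Whitehead group which interpolates Artin $L$-values and is also a
characteristic element of an arithmetic complex. The first cases were obtained
by Kazuya Kato \cite{Kato}, J\"urgen Ritter and Alfred Weiss \cite{RW3}, Mahesh
Kakde \cite{Kakde1} and Takashi Hara \cite{Hara}. Under the hypothesis $\mu=0$,
the general case was then settled by Ritter and Weiss \cite{RW4} and by Kakde
\cite{Kakde2}; see also David Burns \cite{Burns}. In this article we give a
short proof of the main theorem of \cite{Hara}.

Let $p$ be an odd prime and $F$ a totally real number field. Let $F_\infty/F$
be a Galois extension containing the cyclotomic $\Z_p$-extension $F_{\cyc}$.
Suppose that its Galois group $G$ is the direct product of a finite group $G^f$
with exponent $p$ and a group $\Gamma\cong\Z_p$.

\begin{thm}[$=$Theorem~\ref{thm:main}]\label{thm:intro}
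Assume $\mu=0$. Then there is a $p$-adic zeta function for $F_\infty/F$ in
$K_1(\iw{G}_S)$ which satisfies the Iwasawa main conjecture. Any two such
elements differ by an element coming from $SK_1(\Z_p[G^f])$.
\end{thm}

All earlier proofs known to us start from the abelian main conjecture and add
two substantial parts. The first is a study of the congruences satisfied by
norms of elements of $K_1$, which requires logarithms over a completed
localisation of $\iw{G}$ (see \cite{SV} for a streamlined account). The second
is the verification of these congruences for abelian zeta functions, by
restricting Hilbert--Eisenstein series and applying the $q$-expansion
principle. Hara's proof also uses the non-commutative case treated in
\cite{RW3}.

We need none of these. Apart from the formalism in which the conjecture is
stated, our construction uses the abelian main conjecture, class field theory,
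and the integral logarithm for the $\Z_p$-group ring of a \emph{finite}
$p$-group. Since no logarithm is taken over a localised ring, the hypothesis
$\mu=0$ plays no role in the passage from the abelian case to ours. The
unconditional abelian theorem of Henri Johnston and Andreas Nickel \cite{JN}
therefore gives the following, which to our knowledge is new for non-abelian
$G^f$.

\begin{thm}[$=$Theorem~\ref{thm:mufree}]
With $\iw{G}_S[1/p]$ in place of $\iw{G}_S$, Theorem~$\ref{thm:intro}$ holds
without the hypothesis $\mu=0$.
\end{thm}

Let us explain the idea. Following Burns and Kato, we divide the abelian zeta
functions by the norms of a characteristic element. This gives a unit $w_U$ of
$\iw{U^{\ab}}$ for each open subgroup $U$, and we have to show that these units
come from one unit of $\iw{G}$. The main obstacle is to show that the
coefficient of an element $g$ in $\log w_U$ is divisible by the index of $U$ in
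the centraliser of $g$, for suitable abelian $U$.

The point is that such units exist over \emph{every} finite $p$-extension of
$F_\infty$ which is Galois over $F$. We choose one, with group
$\widetilde{G}$, so that the centraliser modulo $U$ acts \emph{freely} on the
fibre of $\widetilde{U}^{\ab}\to U$ over $g$; here $\widetilde{U}$ is the
inverse image of $U$. The coefficient of $g$ is then a sum of integers over
free orbits, constant on each orbit, and the divisibility follows. The
extension exists because in class field theory every Galois invariant element
is a transfer, whereas transfers to proper subgroups are trivial in a group
with exponent $p$. The same freeness removes the roots of unity which the
logarithm does not see.

Several ingredients are borrowed. Working with homomorphisms on the character
ring, first logarithmically and then on the torsion part, is the scheme of
Ritter and Weiss \cite{RW2}; the same two stages occur in \cite{Hara}. Orbit
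sums and the triviality of transfers are used in \cite[Section~8]{Hara}, where
they are applied to Fourier coefficients. The fact about invariant elements is
classical, and is a form of John Tate's theorem on the strict cohomological
dimension of number fields. Auxiliary extensions with extra ramification were
used for another purpose by Andrew Wiles \cite{Wiles2}. What we believe to be
new is that such an extension makes the congruences automatic
(Proposition~\ref{prop:aux} and Theorem~\ref{thm:unit}).

The article is organised as follows. Section~\ref{sc:review} fixes the
formulation and states the results we quote. Section~\ref{sc:burns} puts Burns'
technique into the form we need, and Section~\ref{sc:main} states the theorems.
The new arguments occupy Sections~\ref{sc:aux} and~\ref{sc:unit}. We assemble
the proof in Section~\ref{sc:zeta}, which ends with a complement on the meaning
of uniqueness.

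\tableofcontents

\subsection*{Notation}
The prime $p$ is odd. We fix embeddings of $\overline{\Q}$ into $\mathbb{C}$
and $\overline{\Q}_p$. The letter $r$ always denotes a positive multiple of
$p-1$, and $\kappa$ is the $p$-adic cyclotomic character.

For a pro-$p$ group $P$ we write $\iw{P}=\Z_p[[P]]$. This is a local ring, so
units lift along surjections of pro-$p$ groups. We write $R(P)$ for the group
of virtual Artin characters of $P$ over $\overline{\Q}_p$. A \emph{linear
character} is an Artin character of degree one. Every irreducible Artin
character of $P$ is induced from a linear character of an open subgroup. For
$u\in\iw{P}$ and a continuous representation $\rho$ we put
$u(\rho)=\det\rho(u)$. If $u$ is a unit, this defines a homomorphism
$\Det(u)\colon R(P)\to\overline{\Z}_p^{\times}$. Functions on a quotient of $P$
are regarded as functions on $P$.

\section{Review of the main conjecture and the integral logarithm}
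\label{sc:review}

\subsection{The formulation}
Our references are \cite{CFKSV}, \cite{FK} and \cite[Section~2]{Kakde2}. We
call $F_\infty/F$ \emph{admissible} if $F$ is a totally real number field and
$F_\infty$ is a Galois pro-$p$ extension of $F$ which is a finite extension of
$F_{\cyc}$. Then $F_\infty$ is totally real, as $p$ is odd. Put
$G=\Gal(F_\infty/F)$ and $\Gamma=\Gal(F_{\cyc}/F)$. Let $\Sigma$ be a finite
set of finite places of $F$ outside which $F_\infty/F$ is unramified; it
contains the places above $p$.

The canonical Ore set $S$ consists of those $s\in\iw{G}$ for which
$\iw{G}/\iw{G}s$ is finitely generated over $\Z_p$. There is an exact sequence
\begin{equation}\label{eq:loc}
K_1(\iw{G})\longrightarrow K_1(\iw{G}_S)\xrightarrow{\ \partial\ }
K_0(\iw{G},\iw{G}_S)\longrightarrow0,
\end{equation}
normalised by $\partial(s)=[\iw{G}/\iw{G}s]$. The complex
\[
C_\Sigma=R\Hom\bigl(R\Gamma_{\text{\'et}}
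(\Spec\mathcal{O}_{F_\infty}[1/\Sigma],\Q_p/\Z_p),\Q_p/\Z_p\bigr)
\]
is perfect over $\iw{G}$. Its cohomology is $\Z_p$ in degree $0$ and
$X_\Sigma(F_\infty)$ in degree $-1$, the latter being the Galois group of the
maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $\Sigma$.
Thus $C_\Sigma$ has a class in $K_0(\iw{G},\iw{G}_S)$ exactly when the
following hypothesis ``$\mu=0$'' holds:
\begin{equation}\tag{$\mu$}
X_\Sigma(F_\infty)\text{ is finitely generated over }\Z_p.
\end{equation}

Let $\rho\colon G\to\GL_d(\mathcal{O})$ be continuous, where $\mathcal{O}$ is
the ring of integers of a finite extension of $\Q_p$. The map
$g\mapsto\rho(g)\bar g$, with $\bar g$ the image of $g$ in $\Gamma$, induces
\[
\Phi_\rho\colon K_1(\iw{G}_S)\longrightarrow
\mathrm{Frac}(\mathcal{O}[[\Gamma]])^\times.
\]
The value of $\Phi_\rho(x)$ at the trivial character is written
$x(\rho)\in\overline{\Q}_p\cup\{\infty\}$. On $S$ this agrees with our earlier
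notation. It is multiplicative in $x$ and in direct sums of representations,
as long as the values involved are finite and non-zero.

\begin{defn}
Assume $(\mu)$. An element $\xi\in K_1(\iw{G}_S)$ is a \emph{characteristic
element} if $\partial(\xi)=-[C_\Sigma]$. It is a \emph{$p$-adic zeta function}
if
\begin{equation}\label{eq:interp}
\xi(\rho\kappa^r)=L_\Sigma(1-r,\rho)
\end{equation}
for all Artin representations $\rho$ of $G$ and all $r$; here $L_\Sigma$ is the
Artin $L$-function without the Euler factors at $\Sigma$. We say that $\xi$
\emph{satisfies the main conjecture} for $(F_\infty/F,\Sigma)$ if it has both
properties.
\end{defn}

The values $L_\Sigma(1-r,\rho)$ are finite and non-zero. For linear characters
this follows from the functional equation, since $r\geq2$ is even and
$F_\infty$ is totally real. The general case follows by induction of
characters.

We use the standard functoriality of these notions. The norm map to an open
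subgroup, and the map to the quotient by a finite normal subgroup, send
characteristic elements to characteristic elements; hypothesis $(\mu)$ is
inherited in both cases. On evaluations the two maps correspond to induction
and to inflation of representations. For $U$ open in $G$, composing them gives
\[
\theta_U\colon K_1(\iw{G}_S)\to\iw{U^{\ab}}_S^\times,\qquad
\theta_U(x)(\chi)=x(\Ind_U^G\chi)
\]
for continuous characters $\chi$ of $U^{\ab}$. In the same way one has
$\theta_U\colon\iw{P}^\times\to\iw{U^{\ab}}^\times$ for an open subgroup $U$ of
any pro-$p$ group $P$.

\begin{thm}[the abelian main conjecture]\label{thm:abelian}
If $F_\infty/F$ is admissible and abelian and $(\mu)$ holds, then some element
of $\iw{G}_S^\times$ satisfies the main conjecture for $(F_\infty/F,\Sigma)$.
\end{thm}

The element is the pseudomeasure of Pierre Deligne, Kenneth Ribet and
Jean-Pierre Serre \cite{DR,Serre}, and the theorem is due to Wiles
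\cite{Wiles1}. For this form of it see \cite[Section~1.2]{Kakde1} or
\cite{RW1}.

The next lemma is well known. We prove it because we shall enlarge both
$\Sigma$ and $F_\infty$.

\begin{lem}\label{lem:enlarge}
Assume $(\mu)$ for $(F_\infty/F,\Sigma)$, and let $\Sigma'\supseteq\Sigma$ be a
finite set of finite places.
\begin{enumerate}[\upshape(1)]
\item Hypothesis $(\mu)$ holds for $(F_\infty/F,\Sigma')$. If some element
satisfies the main conjecture for $\Sigma'$, then some element satisfies it for
$\Sigma$.
\item Hypothesis $(\mu)$ holds for $(E_\infty/F,\Sigma')$ whenever
$E_\infty/F$ is admissible, contains $F_\infty$ and is unramified outside
$\Sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may suppose $\Sigma'=\Sigma\cup\{v\}$ with $v\notin\Sigma$. Let
$\sigma_v\in G$ be an arithmetic Frobenius and put
$e_v=1-(Nv)^{-1}\sigma_v$. Since $\sigma_v$ generates an open subgroup,
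$e_v\in S$. The residue fields of $F_\infty$ above $v$ have absolute Galois
groups of order prime to $p$. Hence the dual of the localisation sequence in
\'etale cohomology \cite[III.1]{Soule} is a distinguished triangle
\[
M_v[1]\longrightarrow C_{\Sigma'}\longrightarrow C_\Sigma\longrightarrow,
\]
where $M_v$ is induced from the module $\Z_p(1)$ of the residue field at $v$.
Frobenius acts on $\Z_p(1)$ by $Nv$, so $M_v=\iw{G}/\iw{G}e_v$. This proves
$(\mu)$ for $\Sigma'$ and gives $-[C_{\Sigma'}]=-[C_\Sigma]+\partial(e_v)$.
On the other hand
\[
e_v(\rho\kappa^r)=\det\bigl(1-(Nv)^{r-1}\rho(\sigma_v)\bigr)
=L_{\Sigma'}(1-r,\rho)/L_\Sigma(1-r,\rho).
\]
So if $\xi'$ satisfies the main conjecture for $\Sigma'$, then
$\xi'e_v^{-1}$ satisfies it for $\Sigma$.

(2) The group $V=\Gal(E_\infty/F_\infty)$ is a finite $p$-group, and
\[
H_2(V,\Z_p)\longrightarrow X_{\Sigma'}(E_\infty)_V\longrightarrow
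X_{\Sigma'}(F_\infty)
\]
is exact. By (1) the middle term is finitely generated over $\Z_p$. Now apply
Nakayama's lemma for compact $\Z_p[V]$-modules.
\end{proof}

\subsection{The integral logarithm for finite groups}
Let $Q$ be a finite $p$-group. For a class function
$\phi\colon Q\to\overline{\Q}_p$ put $(\psi\phi)(g)=\phi(g^p)$. Given a
homomorphism $w\colon R(Q)\to\overline{\Z}_p^\times$, let $\ell_w$ be the
$\overline{\Q}_p$-linear form on class functions which extends $\log\circ\,w$,
and set
\[
\LL_w(\phi)=\ell_w(\phi)-p^{-1}\ell_w(\psi\phi).
\]
We call a linear form \emph{integral} if it sends $\Z_p$-valued class functions
into $\Z_p$. The following classical results are due to Robert Oliver and
Martin Taylor, and in part (3) to Graham Higman and C.\,T.\,C.~Wall.

\begin{thm}\label{thm:OT}
\begin{enumerate}[\upshape(1)]
\item For $u\in\Z_p[Q]^\times$ the form $\LL_{\Det(u)}$ is integral.
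\item An integral form which vanishes on all linear characters equals
$\LL_{\Det(u)}$ for some $u\in\Z_p[Q]^\times$ with image $1$ in
$\Z_p[Q^{\ab}]$.
\item If $Q$ is abelian, the torsion subgroup of $\Z_p[Q]^\times$ is
$\mu_{p-1}\times Q$.
\end{enumerate}
\end{thm}

For (3) see \cite[Theorem~4.1]{Wall}. To compare (1) and (2) with their usual
statement, identify integral forms with elements of the free module
$\Z_p[\Conj(Q)]$ on the conjugacy classes. Then $\LL_{\Det(u)}$ is the integral
logarithm $\Log(u)$, and
\[
1\to K_1(\Z_p[Q])_{\mathrm{tors}}\to K_1(\Z_p[Q])\xrightarrow{\Log}
\Z_p[\Conj(Q)]\to Q^{\ab}\to1
\]
is exact \cite[Theorems~6.2 and~6.6]{Oliver}. A form as in (2) has image $0$ in
$\Z_p[Q^{\ab}]$, so it is $\Log(u)$ for some unit $u$. The image of $u$ in
$\Z_p[Q^{\ab}]$ is torsion by the same sequence for $Q^{\ab}$. By (3) we can
make it $1$ on multiplying $u$ by an element of $\mu_{p-1}\times Q$.

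\section{Burns' technique over a larger extension}\label{sc:burns}

\begin{defn}
For a pro-$p$ group $P$, let $\W(P)$ be the group of homomorphisms
$w\colon R(P)\to\overline{\Z}_p^\times$ with the following property: for every
open subgroup $U$ there is a unit $w_U\in\iw{U^{\ab}}^\times$ such that
\begin{equation}\label{eq:W}
w(\Ind_U^P\chi)=w_U(\chi)\qquad\text{for all linear characters $\chi$ of $U$.}
\end{equation}
\end{defn}

Three properties are immediate.
\begin{enumerate}[(W1)]
\item The unit $w_U$ is determined by \eqref{eq:W}. As conjugate characters
have the same induction, $w_U$ is fixed by the normaliser of $U$.
\item If $Q$ is a quotient of $P$, then $w|_{R(Q)}$ lies in $\W(Q)$. Its unit
at an open subgroup of $Q$ is the image of $w_U$, where $U$ is the inverse
image of that subgroup.
\item If $u\in\iw{P}^\times$, then $\Det(u)\in\W(P)$ and
$\Det(u)_U=\theta_U(u)$.
\end{enumerate}

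\begin{prop}\label{prop:burns}
Let $F_\infty\subseteq E_\infty$ be admissible extensions of $F$, unramified
outside $\Sigma$ and satisfying $(\mu)$, with Galois groups $G$ and
$\widetilde{G}$ respectively. There is an element $w\in\W(\widetilde{G})$ with
the following property. If $w|_{R(G)}=\Det(u)$ for some $u\in\iw{G}^\times$,
then some element satisfies the main conjecture for $(F_\infty/F,\Sigma)$.
\end{prop}

\begin{proof}
By \eqref{eq:loc} there is a characteristic element
$f\in K_1(\iw{\widetilde{G}}_S)$. For $U$ open in $\widetilde{G}$, let $\xi_U$
be given by Theorem~\ref{thm:abelian} for the extension with group $U^{\ab}$.
Both $\xi_U$ and $\theta_U(f)$ are characteristic elements, so
$w_U=\xi_U\theta_U(f)^{-1}$ lies in $\iw{U^{\ab}}^\times$. For a linear
character $\chi$ of $U$ and $\rho=\Ind_U^{\widetilde{G}}\chi$ we obtain
\begin{equation}\label{eq:ratio}
L_\Sigma(1-r,\rho)=w_U(\chi\kappa^r)\,f(\rho\kappa^r).
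\end{equation}
In particular $f(\rho\kappa^r)$ is finite and non-zero.

Suppose that $\sum_in_i\Ind_{U_i}^{\widetilde{G}}\chi_i=0$. Since $L$-values
and the values of $f$ are multiplicative, \eqref{eq:ratio} gives
$\prod_iw_{U_i}(\chi_i\kappa^r)^{n_i}=1$. Take $r=(p-1)p^m$ and let
$m\to\infty$. Then $\kappa^r\to1$ uniformly, so
$\prod_iw_{U_i}(\chi_i)^{n_i}=1$. Hence \eqref{eq:W} defines an element
$w\in\W(\widetilde{G})$.

Now let $w|_{R(G)}=\Det(u)$, and let $\bar f$ be the image of $f$ in
$K_1(\iw{G}_S)$. Then $u\bar f$ is a characteristic element. Write an
irreducible Artin character of $G$ as $\rho=\Ind_U^G\chi$ with $\chi$ linear,
and let $\widetilde{U}$ be the inverse image of $U$. By (W1)--(W3),
$\theta_U(u)$ is the image of $w_{\widetilde{U}}$. Thus
$u(\rho\kappa^r)=w_{\widetilde{U}}(\chi\kappa^r)$, and \eqref{eq:ratio} says
that $u\bar f$ satisfies \eqref{eq:interp}.
\end{proof}

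\section{The main theorem and its variant}\label{sc:main}

In this section $F_\infty/F$ is a Galois extension of a totally real number
field, containing $F_{\cyc}$, whose group $G$ is the direct product of a finite
group $G^f$ with exponent $p$ and a copy of $\Z_p$. Such an extension is
admissible and $G^f=\Gal(F_\infty/F_{\cyc})$, so we write
$G=G^f\times\Gamma$. Let $\Sigma$ be any finite set of finite places containing
the ramified ones.

\begin{thm}[Hara {\cite[Theorem~3.1]{Hara}}]\label{thm:main}
Assume $(\mu)$. There exists $\xi\in K_1(\iw{G}_S)$ such that
\[
\partial(\xi)=-[C_\Sigma]\qquad\text{and}\qquad
\xi(\rho\kappa^r)=L_\Sigma(1-r,\rho)
\]
for every Artin representation $\rho$ of $G$ and every positive multiple $r$ of
$p-1$. These conditions determine $\xi$ up to the image of $SK_1(\Z_p[G^f])$.
\end{thm}

\begin{thm}\label{thm:mufree}
If $\iw{G}_S$ is replaced by $\iw{G}_S[1/p]$, the total ring of fractions of
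$\iw{G}$, then Theorem~$\ref{thm:main}$ holds without hypothesis $(\mu)$.
\end{thm}

\begin{rem}
The $\mu$-invariant condition $(F_\infty\text{-}3)$ of \cite{Hara} enters there
through $(\mu)$, without which $[C_\Sigma]$ is not defined over $\iw{G}_S$.
Uniqueness refers to both displayed conditions, as in \cite{Burns} and
\cite{Kakde2}. This is the only reading under which it is true for all $G^f$:
Proposition~\ref{prop:alone} decides exactly when interpolation alone suffices.
\end{rem}

\section{Construction of the auxiliary extension}\label{sc:aux}

Let $P\to\Delta$ be a surjection of finite $p$-groups. We write $P_D$ for the
inverse image of a subgroup $D$ of $\Delta$. If $D$ is normal in a subgroup
$D'$, then $D'/D=P_{D'}/P_D$ acts by conjugation on $P_D^{\ab}$ and on
$D^{\ab}$.

\begin{defn}
The surjection $P\to\Delta$ is \emph{good} if, for all subgroups $D\subset D'$
of $\Delta$ with $(D':D)=p$, every element of $P_D^{\ab}$ fixed by $D'/D$ has
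trivial image in $D^{\ab}$.
\end{defn}

\begin{prop}\label{prop:aux}
Let $L/F$ be a finite Galois extension of totally real number fields whose
group $\Delta$ has exponent $p$. There is a finite Galois $p$-extension $E/F$
containing $L$ such that $\Gal(E'/F)\to\Delta$ is good for every finite Galois
$p$-extension $E'/F$ containing $E$.
\end{prop}

\begin{proof}
Fix $D\subset D'$ of index $p$, with fixed fields $K\supset K'$, and let
$\sigma$ generate $D'/D=\Gal(K/K')$. Class field theory gives a
$\sigma$-equivariant exact sequence
\[
1\longrightarrow\mathcal{C}_K^0\longrightarrow\mathcal{C}_K\longrightarrow
\Gal(K^{\ab}/K)\longrightarrow1,
\]
where $\mathcal{C}_K$ is the id\`ele class group and $\mathcal{C}_K^0$ is its
identity component. As $K$ is totally real, $\mathcal{C}_K^0$ is a product of
the real line and solenoids, and is uniquely divisible (\cite[Chapter~IX]{AT},
\cite[Section~8.2]{NSW}). So $H^1(\langle\sigma\rangle,\mathcal{C}_K^0)=0$, and
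every $\sigma$-invariant element of $\Gal(K^{\ab}/K)$ comes from
$\mathcal{C}_K^{\sigma}=\mathcal{C}_{K'}$. The inclusion
$\mathcal{C}_{K'}\subset\mathcal{C}_K$ corresponds to the transfer. Hence the
image of an invariant element in $D^{\ab}$ lies in the image of the transfer
$D'\to D^{\ab}$. This transfer is trivial: it sends $g\in D'\setminus D$ to
$g^p=1$, and such elements generate $D'$.

It remains to pass to a finite level. Let $A$ be the pro-$p$ part of
$\Gal(K^{\ab}/K)$, and let $B$ be the compact set of elements of $A$ with
non-trivial image in $D^{\ab}$. We have just shown that the compact set
$\{a^\sigma a^{-1}\mid a\in B\}$ does not contain $1$. It therefore misses an
open subgroup of $A$, which corresponds to a finite abelian $p$-extension
$M_{D,D'}$ of $K$.

Let $E$ be the Galois closure over $F$ of the compositum of $L$ and all the
$M_{D,D'}$. It is generated over $L$ by finitely many finite abelian
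$p$-extensions, so $E/F$ is a finite $p$-extension. For $P=\Gal(E'/F)$, the
kernel of the equivariant surjection $A\to P_D^{\ab}$ acts trivially on
$M_{D,D'}$. Thus no element of $B$ has $\sigma$-invariant image in
$P_D^{\ab}$, as required.
\end{proof}

\section{Construction of the unit}\label{sc:unit}

This section concerns finite groups only.

\begin{thm}\label{thm:unit}
Let $Q=\Delta\times Z$, where $\Delta$ is a finite group with exponent $p$ and
$Z$ is a finite abelian $p$-group. Let $P\to Q$ be a surjection of finite
$p$-groups such that $P\to\Delta$ is good. Then for every $w\in\W(P)$ there is
$u\in\Z_p[Q]^\times$ with $w|_{R(Q)}=\Det(u)$.
\end{thm}

By (W3) we are free to divide $w$ by the determinant of a unit of $\Z_p[P]$,
and we have to reach $w|_{R(Q)}=1$ in this way. Dividing first by the
determinant of a lift of $w_P$, we may assume that $w_P=1$. Then $\LL_w$
vanishes on every function which factors through $P^{\ab}$.

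\subsection{Construction up to roots of unity}

\begin{lem}\label{lem:integral}
The restriction of $\LL_w$ to the class functions on $Q$ is integral.
\end{lem}

\begin{proof}
For $g=(h,z)\in Q$ let $\delta_g$ be the characteristic function of its
conjugacy class. We must show that $\LL_w(\delta_g)\in\Z_p$.

Suppose first that $h\neq1$. Put $D=\langle h\rangle$ and $U=P_D$, and let $N$
be the centraliser of $h$ in $\Delta$. The group $N/D$ acts on the fibre $Y$ of
$U^{\ab}\to D\times Z$ over $g$. \emph{This action is free.} Indeed, a
non-trivial stabiliser would contain a subgroup $D'/D$ of order $p$, and
goodness would then force $h=1$.

Let $\phi\colon U^{\ab}\to\{0,1\}$ be the characteristic function of a set of
representatives for the orbits in $Y$. We claim that
\begin{equation}\label{eq:induced}
\Ind_U^P\phi=\delta_g.
\end{equation}
The value of the left side at $x\in P$ is $\sum_{a\in P/U}\phi(a^{-1}xa)$,
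where $\phi$ is extended by zero outside $U$. It vanishes unless some conjugate
of $x$ maps to $g$. If $x$ itself maps to $g$, only the cosets
$a\in P_N/U=N/D$ can contribute, and by freeness exactly one of them does.
This proves \eqref{eq:induced}.

Every $p$-th power has trivial image in $\Delta$, so $\psi\delta_g=0$ and
$\psi\phi=0$. Using \eqref{eq:W}, extended by linearity, and
Theorem~\ref{thm:OT}\,(1) for $U^{\ab}$, we get
\[
\LL_w(\delta_g)=\ell_w(\Ind_U^P\phi)=\ell_{\Det(w_U)}(\phi)
=\LL_{\Det(w_U)}(\phi)\in\Z_p.
\]

Finally let $h=1$. The characteristic function of $\Delta\times\{z\}$ factors
through $P^{\ab}$, so $\LL_w$ kills it. It is the sum of $\delta_g$ and of
functions already treated. Hence $\LL_w(\delta_g)\in\Z_p$ in this case too.
\end{proof}

By Theorem~\ref{thm:OT}\,(2), the form in Lemma~\ref{lem:integral} is
$\LL_{\Det(u)}$ for a unit $u$ of $\Z_p[Q]$ with image $1$ in $\Z_p[Q^{\ab}]$.
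Divide $w$ by the determinant of a lift of $u$ to $\Z_p[P]$. The new $w$ is
still trivial on the linear characters of $Q$, and $\LL_w$ now vanishes on all
class functions on $Q$. For $\rho\in R(Q)$ and $p^m=\sharp Q$ it follows that
\[
\ell_w(\rho)=p^{-m}\ell_w(\psi^m\rho)=p^{-m}\rho(1)\,\ell_w(\mathbf{1})=0.
\]
Thus all values of $w$ on $R(Q)$ are roots of unity.

\subsection{Removal of the roots of unity}
For a subgroup $D$ of $\Delta$, let $t_D$ be the image of $w_{P_D}$ in
$\Z_p[D^{\ab}\times Z]$. By (W2) we have
$t_D(\chi)=w(\Ind_{D\times Z}^Q\chi)$ for linear characters $\chi$ of
$D\times Z$. Every irreducible character of $Q$ is of the form
$\Ind_{D\times Z}^Q\chi$. So the next lemma completes the proof of
Theorem~\ref{thm:unit}.

\begin{lem}
We have $t_D=1$ for every subgroup $D$ of $\Delta$.
\end{lem}

\begin{proof}
We know that $t_\Delta=1$, and we argue by induction on $(\Delta:D)$. For
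$D\neq\Delta$ choose $D'$ containing $D$ with index $p$, so that $t_{D'}=1$.
All character values of $t_D$ are roots of unity, so $t_D$ has finite order. By
Theorem~\ref{thm:OT}\,(3),
\[
t_D=\zeta\cdot(d,z)\qquad\text{with }\zeta\in\mu_{p-1},\ d\in D^{\ab},\ z\in Z.
\]
By (W1) the group $D'/D$ fixes $w_{P_D}$. It therefore fixes $(d,z)$ and acts
on the fibre of $P_D^{\ab}\to D^{\ab}\times Z$ over $(d,z)$. The coefficients
of $w_{P_D}$ on this fibre are constant on orbits, and their sum $\zeta$ is not
divisible by $p$. Hence the fibre has a fixed point, and goodness gives $d=1$.

Now let $\chi$ be a character of $Z$. Then
$\Ind_{D\times Z}^{D'\times Z}\chi$ is a sum of linear characters
$\chi_1,\dots,\chi_p$, and so
\[
\zeta\chi(z)=t_D(\chi)=\prod_{i=1}^pt_{D'}(\chi_i)=1.
\]
As $\chi$ is arbitrary, $\zeta=1$ and $z=1$.
\end{proof}

\section{Construction of the $p$-adic zeta function}\label{sc:zeta}

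We return to the situation of Section~\ref{sc:main} and prove
Theorem~\ref{thm:main}. Let $F_n$ be the fixed field of
$\Gamma^{p^n}\subset G$, and put
$G_n=\Gal(F_n/F)=G^f\times\Gamma/\Gamma^{p^n}$.

\subsection{Existence}
Let $E$ be the field given by Proposition~\ref{prop:aux} for $F_0/F$. Then
$E_\infty=EF_\infty$ is admissible over $F$. By Lemma~\ref{lem:enlarge} we may
enlarge $\Sigma$ so that $E_\infty/F$ is unramified outside $\Sigma$, and
$(\mu)$ then holds for $E_\infty$. Let $w$ be as in
Proposition~\ref{prop:burns}.

For each $n$, the group $\Gal(EF_n/F)$ surjects onto $G_n$ and its map to $G^f$
is good. By (W2) and Theorem~\ref{thm:unit}, the set
\[
\{u\in\iw{G}^\times\mid\Det(u)=w\text{ on }R(G_n)\}
\]
is non-empty. These sets are closed in the compact group $\iw{G}^\times$ and
decrease with $n$, so they have a common element $u$. Then
$w|_{R(G)}=\Det(u)$, and Proposition~\ref{prop:burns} provides $\xi$.

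\subsection{Uniqueness}
This is the standard argument. By \eqref{eq:loc}, the quotient of two elements
satisfying the main conjecture is the image of some $x\in K_1(\iw{G})$. The
$L$-values are non-zero, so $x(\rho\kappa^r)=1$ for all $\rho$ and $r$. Letting
$r=(p-1)p^m$ with $m\to\infty$, we get $x(\rho)=1$. Thus $x$ maps into
$SK_1(\Z_p[G_n])$ for all $n$.

For a finite $p$-group $Q$, let $\overline{H}_2(Q)$ be the quotient of
$H_2(Q,\Z)$ by the images of $H_2(A,\Z)$ for all abelian subgroups $A$. Oliver's
theorem \cite[Theorem~8.6]{Oliver} gives a natural isomorphism
$SK_1(\Z_p[Q])\cong\overline{H}_2(Q)$. By the K\"unneth formula, the kernel of
the split surjection $H_2(G_n,\Z)\to H_2(G^f,\Z)$ comes from abelian subgroups.
Hence $SK_1(\Z_p[G_n])=SK_1(\Z_p[G^f])$, compatibly in $n$. Since
$K_1(\iw{G})$ injects into $\varprojlim_nK_1(\Z_p[G_n])$
\cite[Proposition~1.5.1]{FK}, the element $x$ comes from $SK_1(\Z_p[G^f])$.
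This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:mufree}}
Replace every ring $\iw{\,\cdot\,}_S$ by $\iw{\,\cdot\,}_S[1/p]$. The
evaluation maps and their functoriality are unchanged \cite[Section~3]{CFKSV}.
The map $\partial$ is still surjective, because $K_0(\iw{G})=\Z$ injects into
$K_0(\iw{G}_S[1/p])$.

We used $(\mu)$ for two purposes only: to define $[C_\Sigma]$ and to invoke
Theorem~\ref{thm:abelian}. The class is now always defined, since
$X_\Sigma\otimes\Q_p$ is finite-dimensional for every admissible extension, by
Iwasawa's theorem (see \cite[Section~11.3]{NSW}). With $p$ inverted,
Theorem~\ref{thm:abelian} holds without $(\mu)$ by \cite[Theorem~1.1]{JN}.
Every other step of the proof applies word for word. \qed

\subsection{Complement: the interpolation formula alone}
The following is not used above. Since $SK_1(\Z_p[G^f])$ is finite, it shows
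that the condition $\partial(\xi)=-[C_\Sigma]$ can be dropped from the
uniqueness assertion if and only if this group is trivial.

\begin{prop}\label{prop:alone}
In the situation of Theorem~$\ref{thm:main}$, exactly one element of
$K_1(\iw{G}_S)$ satisfies \eqref{eq:interp} if $SK_1(\Z_p[G^f])$ is trivial.
Otherwise infinitely many do.
\end{prop}

\begin{proof}
Put $\Delta=G^f$ and $\RR=\iw{\Gamma}_{(p)}$, so that $\iw{G}_S=\RR[\Delta]$.
Let $\widehat{\RR}$ be the $p$-adic completion of $\RR$. For either coefficient
ring, let $SK_1$ of the group ring be the kernel of the map on $K_1$ given by
inverting $p$. The algebra $\Q_p[\Delta]$ is a product of matrix algebras over
$\Q_p$ and $\Q_p(\mu_p)$, so $SK_1$ is the common kernel of the determinants of
the representations of $\Delta$. A non-zero element of
$\mathcal{O}[[\Gamma]]$ vanishes at only finitely many $\kappa^r$. Hence the
solutions of \eqref{eq:interp} form a coset of $SK_1(\RR[\Delta])$.

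We claim that $SK_1(\RR[\Delta])\to SK_1(\widehat{\RR}[\Delta])$ is bijective.
Surjectivity follows from the Mayer--Vietoris sequence \cite[\S42]{CR}
\[
K_1(\RR[\Delta])\to K_1(\widehat{\RR}[\Delta])\times K_1(\RR[1/p][\Delta])
\to K_1(\widehat{\RR}[1/p][\Delta]).
\]
For injectivity, extend scalars from a maximal order containing
$\Z_p[\Delta]$. This gives an order $\mathfrak{M}\supseteq\RR[\Delta]$ which is
a product of matrix rings over the local rings $B=\RR$ and $B=\RR[\mu_p]$.
Choose a power $q>1$ of $p$ with $q\mathfrak{M}\subseteq\RR[\Delta]$. An
element of the kernel dies in $K_1(\RR[\Delta]/q^2)$, so it is represented by a
matrix congruent to $1$ modulo $q^2$. Its components lie in the stable
congruence subgroups
\[
\SL(B,q^2)=\mathrm{E}(B,q^2)\subseteq[\GL(B,q),\GL(B,q)].
\]
Since $\GL(\mathfrak{M},q)\subseteq\GL(\RR[\Delta])$, the matrix is a product
of commutators in $\GL(\RR[\Delta])$. This proves the claim.

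The ring $\widehat{\RR}$ is the $p$-adic completion of $\Z_p[[T]][T^{-1}]$; let
$\varphi$ be its Frobenius lift $T\mapsto T^p$. Ted Chinburg, Georgios Pappas
and Martin Taylor \cite[Theorem~1.6]{CPT} proved that
\[
SK_1(\widehat{\RR}[\Delta])\cong
\bigl(\widehat{\RR}/(1-\varphi)\widehat{\RR}\bigr)\otimes\overline{H}_2(\Delta).
\]
Modulo $p$, the first factor is the infinite group $\F_p((T))/\{a-a^p\}$. The
second is the finite $p$-group $SK_1(\Z_p[\Delta])$. The proposition follows.
\end{proof}

The second alternative occurs for a well-known group. Take the free group of
class two and exponent $p$ on $a,b,c,d$, and let $\Delta$ be its quotient by
the central element $[a,b][c,d]$. No non-trivial power of this element is a
commutator, so $\overline{H}_2(\Delta)$ surjects onto $\Z/p\Z$.

\end{document}
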